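\documentclass[reprint,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ee}{\mathsf{e}}
\allowdisplaybreaks

\begin{document}

\title{Loop quantization of Gowdy models with local degrees of freedom\\ and a general relativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known loop quantization of the vacuum Gowdy model with local rotational symmetry has more degrees of freedom than general relativity, and it does not include gravitational waves or matter. We construct a Dirac quantization on spin networks, with improved dynamics, that overcomes both limitations. It applies to the rotationally symmetric model and to the polarized three-torus model, with any number of massless scalar fields. An explicit canonical transformation, valid off shell, turns the Hamiltonian constraint into that of a Bianchi I cosmology at each point and preserves the diffeomorphism constraint. Both constraints are then represented by commuting operators. The physical Hilbert space of a graph quantizes the reduced phase space of general relativity with a cutoff on the Fourier modes, with no extra degrees of freedom. Wave packets reproduce solutions of Einstein's equations away from the singularity. The volume of each cell bounces, and the resulting inhomogeneous geometries are past causally geodesically complete.
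\end{abstract}

\maketitle

\section{Introduction}

Gowdy spacetimes \cite{gowdy} are among the simplest cosmologies with both a big bang and nonperturbative inhomogeneities. They are therefore a natural place to ask whether the singularity resolution of loop quantum cosmology (LQC) is compatible with local degrees of freedom and local constraints.

The spin network kinematics of the polarized model with $T^3$ topology was set up in Ref.~\cite{baren}, but its constraints were not solved. The hybrid approach \cite{hybrid} avoids the problem by fixing the gauge up to two global constraints, and applies loop methods to the homogeneous modes only. Without gauge fixing, holonomy corrections tend to produce anomalies \cite{bb}. Covariant modifications of the classical constraints have since been found \cite{bd}, but to our knowledge they have no operator version.

A complete Dirac quantization was achieved by Mart\'in-de Blas, Olmedo and Paw{\l}owski \cite{mop} for the vacuum model with local rotational symmetry (LRS), which has no local degrees of freedom. They used an Abelianization developed for black holes \cite{gp} and the improved dynamics of LQC \cite{aps}, and they pointed out two defects of the result. First, their redefinition of the constraints degenerates at the extrema of the area of the Killing orbits, so the evolution covers only part of the spacetime. Second, the physical states retain one free label per edge of the graph, so general relativity (GR) is not recovered at large volume. As a possible remedy they suggested representing the diffeomorphism constraint by an operator.

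Here we remove both defects and include local degrees of freedom. We consider the LRS and polarized models with massless scalar fields, with $f\geq0$ propagating fields in total, and show the following.
\begin{enumerate}
\item An explicit canonical transformation deletes all spatial derivatives from the Hamiltonian constraint and leaves the diffeomorphism constraint unchanged. The accompanying redefinition of the constraints is invertible everywhere.
\item On a graph with $N$ vertices ($N=2n+1$ if $f>0$) both constraints are represented by commuting operators.
\item The physical Hilbert space carries the Dirac observables of GR with Fourier modes $|m|\leq n$, and no others. For the vacuum LRS model it is $L^2(\re)$ on every graph.
\item Every solution of GR with finitely many modes, other than the flat ones with constant orbit area, is reproduced by wave packets, up to an explicit correction that decays at late times. At early times this correction removes the singularity.
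\end{enumerate}

Several ingredients come from earlier work. Embedding variables and their Heisenberg picture are due to Kucha\v{r} \cite{kuchar}; they were developed for two Killing vectors in Ref.~\cite{rt} and polymer quantized, for a field in flat spacetime, in Ref.~\cite{lv}. The velocity dominated asymptotics of the polarized model was proved in Ref.~\cite{im}. Niedermaier \cite{nied} constructed a canonical transformation that removes gravitational gradients order by order in a power series, and Ref.~\cite{ns} matches exact Dirac observables of the Gowdy models to those of the velocity dominated theory. Our first result is an exact transformation of this kind, with a generating functional in closed form. Applying LQC point by point was proposed in Refs.~\cite{ahs,we} as an approximation for small gradients; in our variables the decoupling is exact. The vertex operators are those of solvable LQC \cite{acs}, whose $sl(2,\re)$ structure is known \cite{sl2}.

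Section \ref{sec:class} presents the classical models and Sec.~\ref{sec:abel} their Abelianization. The kinematics and the quantum constraints are defined in Secs.~\ref{sec:kin} and \ref{sec:con}. In Sec.~\ref{sec:phys} we solve the constraints and study the semiclassical sector, and we conclude in Sec.~\ref{sec:conc}. Four appendices contain the longer proofs.

\section{Classical Gowdy models in Ashtekar-Barbero variables}
\label{sec:class}

We use the variables of Ref.~\cite{mop} in units $2G/\pi=1$. The LRS geometry is described by two pairs $({\cal A},{\cal E})$ and $(K,E)$ of smooth functions of $\theta\in S^1$, with ${\cal E},E>0$. We add $f$ massless fields $\phi$ with momenta $p$; products of fields are summed over the $f$ components. The symplectic potential and the constraints are
\begin{subequations}\label{eq:model}\begin{align}
\Theta&=\oint\rd\theta\Big[p\,\rd\phi-\frac2\gamma({\cal A}\,\rd{\cal E}+K\,\rd E)\Big],\\
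H&=-\frac{K^2E+4{\cal E}{\cal A}K}{\gamma^2\sqrt{\cal E}}-\frac{{\cal E}'^2}{4\sqrt{\cal E}E}
+\Big(\frac{\sqrt{\cal E}{\cal E}'}{E}\Big)'\nonumber\\
&\quad+\frac{p^2+{\cal E}^2\phi'^2}{2\sqrt{\cal E}E},\\
C&=\frac2\gamma(K'E-{\cal E}'{\cal A})+p\phi',
\end{align}\end{subequations}
where $\gamma$ is the Immirzi parameter and a prime denotes $\partial_\theta$.

The polarized model has two transverse pairs $(K_i,E^i)$, $i=1,2$. It takes the same form (see also Ref.~\cite{bd}) if we set $E=\sqrt{E^1E^2}$ and $2KE=K_1E^1+K_2E^2$, and let one of the fields be
\begin{equation}
\phi^1=\frac{1}{\sqrt2}\ln\frac{E^2}{E^1},\qquad p_1=\frac{K_1E^1-K_2E^2}{\sqrt2\,\gamma}.
\end{equation}
The spatial metric is $E^2\rd\theta^2/{\cal E}+{\cal E}(e^{\chi}\rd y_1^2+e^{-\chi}\rd y_2^2)$, with $\chi=0$ in the LRS case and $\chi=\sqrt2\phi^1$ in the polarized case. Reference \cite{mop} treats $f=0$.

It is convenient to introduce
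\begin{equation}\label{eq:vars}\begin{gathered}
\tau={\cal E},\qquad V=\sqrt{\cal E}E,\qquad X=2KE/\gamma,\\
\Pi=-\frac{2{\cal A}}{\gamma}+\frac{X}{2\tau}.
\end{gathered}\end{equation}
Then $\Theta=\oint\rd\theta\,(\Pi\,\rd\tau-X\,\rd\ln V+p\,\rd\phi)$ and
\begin{subequations}\label{eq:HC}\begin{align}
VH&=\tau\Pi X-\tfrac34X^2+\tfrac12p^2\nonumber\\
&\quad+\tfrac34\tau'^2+\tau\tau''-\tau\tau'V'/V+\tfrac12\tau^2\phi'^2,\label{eq:VH}\\
C&=X'-XV'/V+\Pi\tau'+p\phi'.\label{eq:C}
\end{align}\end{subequations}
With $w_\pm=X\pm\tau'$ these combine into
\begin{equation}\label{eq:null}\begin{split}
\frac{VH}{\tau}\pm C={}&w_\pm\Big(\Pi-\frac{3w_\mp}{4\tau}\mp\frac{V'}{V}\Big)\\
&\pm w_\pm'+\frac{(p\pm\tau\phi')^2}{2\tau}.
\end{split}\end{equation}

On the constraint surface, each $w_\pm$ is therefore monotonic after multiplication by a positive integrating factor. If it vanishes at $\theta_0$ it also vanishes at $\theta_0+2\pi$, and hence everywhere. Moreover, $w_+=w_-$ at an extremum of $\tau$. So either $w_+$ and $w_-$ have the same constant sign, or $X=\tau'=p=\phi'=0$. This is the known dichotomy \cite{chru} between spacetimes with timelike area gradient and flat ones with constant area. We leave out the latter. Up to time reversal we can then work in the open region
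\begin{equation}
{\cal P}=\{X>|\tau'|\}
\end{equation}
of the unconstrained phase space.

\section{Abelianization of the constraints}
\label{sec:abel}

\subsection{Embedding variables}

Following Refs.~\cite{kuchar,rt}, we divide Eq.~\eqref{eq:null} by $w_\pm$. Write $X=w\cosh\beta$ and $\tau'=w\sinh\beta$ with $w>0$, and define
\begin{equation}
\Gamma=\ln\frac{V}{\tau^{3/4}w},\qquad P=\Pi-\frac{3X}{4\tau}+\beta'.
\end{equation}
Since $\beta\,\rd\tau'-X\,\rd\ln w=\rd(\beta\tau'-X)$, we have
\begin{equation}\label{eq:theta1}
\Theta\simeq\oint\rd\theta\,(P\,\rd\tau+\Gamma\,\rd X+p\,\rd\phi),
\end{equation}
where $\simeq$ means equality up to an exact form. The new constraints $G_\tau$ and $G_x$ are given by
\begin{equation}\label{eq:G}\begin{split}
G_\tau\pm G_x&:=\frac{1}{w_\pm}\Big(\frac{VH}{\tau}\pm C\Big)\\
&\hphantom{:}=P\mp\Gamma'+\frac{(p\pm\tau\phi')^2}{2\tau w_\pm}.
\end{split}\end{equation}
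They are equivalent to $H$ and $C$ throughout ${\cal P}$. In particular
\begin{equation}\label{eq:CG}
C=\tau'G_\tau+XG_x .
\end{equation}

These formulas explain the excess of states found in Ref.~\cite{mop}. For $f=0$ the Abelian constraint used there is $-\frac12(e^{-2\Gamma})'=-e^{-2\Gamma}G_x$. The other constraint $G_\tau$, which changes the area, is present only through Eq.~\eqref{eq:CG}. Finite diffeomorphisms of a spin network do not change its area labels, so nothing imposes $G_\tau$ in that quantum theory.

\subsection{Removal of the spatial gradients}

Let $x(\theta)=\int_0^\theta X\,\rd\theta'$ and $L=x(2\pi)$. A point of ${\cal P}$ defines a closed spacelike curve $\Sigma$, given by $t=\tau(\theta)$ and $x=x(\theta)$, in the half cylinder $t>0$, $x\in\re/L\mathbb Z$ with metric $-\rd t^2+\rd x^2$. Let $\Phi(t,x)$ solve
\begin{equation}\label{eq:wave}\begin{gathered}
(t\Phi_t)_t=t\Phi_{xx},\\
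\Phi|_\Sigma=\phi,\qquad \tau(X\Phi_t+\tau'\Phi_x)|_\Sigma=p .
\end{gathered}\end{equation}
The constraints are not assumed to hold. The Fourier modes of $\Phi$ are
\begin{equation}
\Phi_m=(a_m+v_m\ln t)J_0(\omega_mt)+v_mZ(\omega_mt),
\end{equation}
where $\omega_m=2\pi|m|/L$ and $Z(z)=\frac\pi2Y_0(z)-[\ln(z/2)+\gamma_{\rm E}]J_0(z)$ is even, entire and zero at the origin. The two independent solutions have Wronskian $1/t$, and they and their derivatives are polynomially bounded in $m$. Hence smooth Cauchy data correspond one to one to pairs of smooth periodic functions $a(x),v(x)$, and
\begin{equation}\label{eq:asym}
\Phi=a(x)+v(x)\ln t+O(t^2\ln t)
\end{equation}
as $t\to0$ \cite{im}. The estimate remains valid after applying $\partial_x$ or $t\partial_t$ any number of times.

The integral
\begin{equation}\label{eq:Delta}
\Delta(t,x)=\int_0^t\rd t\,\Big[\frac t2(\Phi_t^2+\Phi_x^2)-\frac{v^2}{2t}\Big]
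\end{equation}
thus converges and is $O(t^2\ln^2t)$. The wave equation gives $\partial_x[\frac t2(\Phi_t^2+\Phi_x^2)]=\partial_t(t\Phi_t\Phi_x)$, and with Eq.~\eqref{eq:asym} we get
\begin{equation}\label{eq:Dx}
\Delta_x=t\Phi_t\Phi_x-v(a_x+v_x\ln t).
\end{equation}
We now keep $\tau$ and $X$ and define, with all functions evaluated on $\Sigma$,
\begin{equation}\label{eq:tilde}\begin{aligned}
\tilde\phi&=a+v\ln\tau,&\tilde p&=vX,\\
\tilde\Gamma&=\Gamma-\Delta,&\tilde P&=G_\tau-\frac{\tilde p^2}{2\tau X}.
\end{aligned}\end{equation}
This map is a bijection of ${\cal P}$, because $\tilde\phi$ and $\tilde p$ determine $a$, $v$ and hence $\Phi$. It commutes with diffeomorphisms of the circle. We prove in Appendix~\ref{app:gen} that it is canonical: the potential \eqref{eq:theta1} keeps its form.

From Eq.~\eqref{eq:wave}, $p\pm\tau\phi'=\tau w_\pm(\Phi_t\pm\Phi_x)$. Therefore
\begin{subequations}\begin{align}
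G_\tau&=P+\frac\tau2\big[X(\Phi_t^2+\Phi_x^2)+2\tau'\Phi_t\Phi_x\big],\label{eq:GtPhi}\\
G_x&=-\Gamma'+\frac\tau2\big[\tau'(\Phi_t^2+\Phi_x^2)+2X\Phi_t\Phi_x\big].
\end{align}\end{subequations}
Using $\Delta'=\tau'\Delta_t+X\Delta_x$ and Eq.~\eqref{eq:Dx}, the second constraint becomes
\begin{equation}\label{eq:Gx}
G_x=-\sigma'+va',\qquad \sigma:=\tilde\Gamma-\tfrac12v^2\ln\tau .
\end{equation}

Finally, let $\tilde V=\tau^{3/4}Xe^{\tilde\Gamma}$ and $\tilde\Pi=\tilde P+3X/(4\tau)$. Then $\Theta\simeq\oint\rd\theta\,(\tilde\Pi\,\rd\tau-X\,\rd\ln\tilde V+\tilde p\,\rd\tilde\phi)$, so inverting Eq.~\eqref{eq:vars} yields a new set of canonical Ashtekar-Barbero variables. Equations \eqref{eq:tilde}, \eqref{eq:Gx} and \eqref{eq:CG} give
\begin{subequations}\label{eq:main}\begin{align}
\tilde V\tilde H&:=\tau XG_\tau=\tau\tilde\Pi X-\tfrac34X^2+\tfrac12\tilde p^2,\\
C&\hphantom{:}=X'-X\tilde V'/\tilde V+\tilde\Pi\tau'+\tilde p\tilde\phi' .
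\end{align}\end{subequations}
This is our first result. The Hamiltonian constraint is Eq.~\eqref{eq:VH} with all the derivatives deleted, and the diffeomorphism constraint is Eq.~\eqref{eq:C}. In terms of the original constraints,
\begin{equation}
\tilde H=\frac{X\,(XVH-\tau\tau'C)}{\tilde V(X^2-\tau'^2)},
\end{equation}
and the coefficient of $H$ is positive everywhere. With unit lapse, $G_\tau$ shifts $\tau(\theta)$ rigidly at fixed $x(\theta)$, so the evolution sweeps the whole spacetime.

The transformation is not local, but it approaches the identity near the singularity. If we replace $\tau$ with $\epsilon\tau$ at fixed $X,a,v$, then $\phi-\tilde\phi$, $p-\tilde p$, $\ln(V/\tilde V)$ and $\tau(\Pi-\tilde\Pi)$ are all $O(\epsilon^2\ln^2\epsilon)$. This motivates introducing the holonomy corrections in the new variables.

\subsection{Dirac observables}

Subtracting $\rd\oint\rd\theta\,\frac12Xv^2\ln\tau$ from the potential gives
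\begin{equation}\label{eq:theta2}
\Theta\simeq\oint\rd\theta\,(G_\tau\,\rd\tau+\sigma\,\rd X+\tilde p\,\rd a).
\end{equation}
Thus $G_\tau$ shifts $\tau(\theta)$, while $G_x$ shifts $x(\theta)$ at fixed functions $a(x)$, $v(x)$. These flows commute. The solutions of the constraints are the familiar metrics
\begin{equation}\label{eq:GR}
\rd s^2=\frac{e^{2\Gamma}}{\sqrt\tau}(-\rd\tau^2+\rd x^2)+\tau(e^{\chi}\rd y_1^2+e^{-\chi}\rd y_2^2),
\end{equation}
with fields $\Phi$, $\Gamma=\sigma+\frac12v^2\ln\tau+\Delta$ and $\sigma_x=va_x$.

Let $\ee_I(s)$ run over the functions $1$, $\sqrt2\cos2\pi ms$, $\sqrt2\sin2\pi ms$, with $s=x/L$. Expand $a=\sum q_I\ee_I$ and $Lv=\sum\varpi_I\ee_I$, and let $\sigma_0$ be the average of $\sigma$ over $x$. At fixed $\theta$ we have $\rd a=\sum\ee_I\rd q_I+a_x(\rd x-s\,\rd L)$. Inserting this in Eq.~\eqref{eq:theta2} and integrating by parts, we obtain on the constraint surface
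\begin{equation}\label{eq:red}
\Theta\simeq\sigma_0\,\rd L+\sum_I\varpi_I\,\rd q_I .
\end{equation}
The periodicity of $\sigma$ leaves one condition,
\begin{equation}\label{eq:J}
J:=\sum_{m>0}m\,(\varpi_{m,{\rm c}}\,q_{m,{\rm s}}-\varpi_{m,{\rm s}}\,q_{m,{\rm c}})=0,
\end{equation}
which generates the changes of origin of $x$. Equations \eqref{eq:red} and \eqref{eq:J} describe the reduced phase space of GR. Setting the modes with $m>n$ to zero selects a finite dimensional family of exact solutions.

\section{Quantum kinematical theory}
\label{sec:kin}

We apply the kinematics of Refs.~\cite{baren,mop} to the variables with a tilde, and omit the tilde on operators. Consider a closed graph with $N$ vertices. We call a vertex, together with the edge that leaves it, a \emph{cell}. Cell $j$ has an edge label $k_j$, a vertex label $\nu_j$ and field values $\phi_j$. As in Ref.~\cite{mop}, states with zero area or volume are left out. We use
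\begin{equation}
\Hil_{\rm kin}=\big[\ell^2(\mathbb Z^\star)\otimes\ell^2(\mathbb N)\otimes L^2(\re^f)\big]^{\otimes N},
\end{equation}
with $\mathbb Z^\star=\mathbb Z\setminus\{0\}$ and $\mathbb N=\{1,2,\dots\}$. The $f$ fields are in the Schr\"odinger representation. All the operators below depend only on the labels and their cyclic order. They therefore pass unchanged to the space obtained by averaging over the positions of the vertices \cite{mop,almmt}.

The area of the Killing orbits and the volume of a cell are
\begin{equation}
\hat\tau_j=\tau_0|k_j|,\qquad \hat V_j=\hbar\ell\nu_j .
\end{equation}
Here $\tau_0$ is the quantum of area, $\ell=\gamma\lambda/2$, and $\lambda$ is the physical length of the transverse holonomies. The values of $\tau_0$ and $\ell$ play no role in the proofs. The edge holonomy of $\tilde\Pi$ changes $k_j$ at fixed $\nu_j$. It is represented by the unitary operator $\hat S_j$ that sends $k_j$ to the next element $k_j^+$ of $\mathbb Z^\star$.

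The point holonomy of the improved dynamics is $e^{ib}$, with $b=\lambda\tilde K/\sqrt\tau=\ell X/\tilde V$, and it raises $\nu_j$ by one. Classically the integral of $X$ over a cell is $\hbar\nu b$. We represent it by $\hbar\sqrt\nu\,\widehat{\sin b}\,\sqrt\nu$, that is,
\begin{equation}\label{eq:X}
\hat X|\nu\rangle=\frac{\hbar}{2i}\big(c_\nu|\nu+1\rangle-c_{\nu-1}|\nu-1\rangle\big),
\end{equation}
with $c_\nu=\sqrt{\nu(\nu+1)}$. The state $\nu=0$ decouples. We also need the operator $\hat V^0=\hbar\ell\sqrt\nu\,\widehat{\cos^2(b/2)}\,\sqrt\nu$, which agrees with the volume for small $b$.

Appendix~\ref{app:spec} shows that $\hat X$ is essentially self-adjoint with simple, absolutely continuous spectrum $\re$. It also gives a unitary map $\hat{\cal L}:\ell^2(\mathbb N)\to L^2(\re,\rd X)$ under which $\hat X$ is multiplication by $X$,
\begin{equation}\label{eq:z}
\hat z:=\ln\hat V^0=-i\hbar\partial_X,
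\end{equation}
and
\begin{equation}\label{eq:V}
\hat V=\hat V^0+\frac{\ell^2}{4}\,\hat X(\hat V^0)^{-1}\hat X .
\end{equation}
Thus $\hat X$ and $\hat V^0$ are exactly the operators of a Wheeler-DeWitt quantization. The polymer volume differs from the Wheeler-DeWitt one by the positive term in Eq.~\eqref{eq:V}.

\section{The quantum constraints}
\label{sec:con}

\subsection{The scalar constraint}

By Eq.~\eqref{eq:main},
\begin{equation}
G_\tau=\tilde\Pi+\frac g\tau,\qquad g=-\frac34X+\frac{\tilde p^2}{2X}.
\end{equation}
There is no operator for $\tilde\Pi$, but the flow of $G_\tau$ can be integrated exactly. It shifts $\tau$, and it acts on the other variables as the flow of $g$ with parameter equal to the change in $\ln\tau$. For a step of one quantum of area we therefore define
\begin{equation}\label{eq:U}
\hat U_j=\hat S_j\exp\Big(-\frac i\hbar\,\hat g_j\ln\frac{|k_j^+|}{|k_j|}\Big),
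\end{equation}
and impose $\hat U_j=1$. The operator $\hat g_j=g(\hat X_j,\hat p_j)$ is self-adjoint, since it is a real, almost everywhere finite function of commuting self-adjoint operators. Hence the $\hat U_j$ are unitary. They commute because they act on different cells. The step from $k_j=-1$ to $k_j=1$ reverses the orientation of the triad, as in Ref.~\cite{boj01}.

The unitary operator
\begin{equation}
\hat W=\prod_j\exp\frac i\hbar\big[\hat g_j\ln\hat\tau_j-\hat X_j(\ln|\hat X_j|-1)\big]
\end{equation}
satisfies $\hat W\hat U_j\hat W^{-1}=\hat S_j$. The operators $\hat\sigma_j=\hat W^{-1}\hat z_j\hat W$ and $\hat a_j=\hat W^{-1}\hat\phi_j\hat W$ thus commute with all the $\hat U_i$, as do $\hat X_j$ and $\hat p_j$. Differentiating the phase of $\hat W$ gives their classical symbols,
\begin{subequations}\label{eq:symb}\begin{align}
\sigma_j&=\ln\frac{V^0_j}{|X_j|}-\Big(\frac34+\frac{v_j^2}{2}\Big)\ln\tau_j,\\
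a_j&=\phi_j-v_j\ln\tau_j,\qquad v_j=p_j/X_j .
\end{align}\end{subequations}
These are the cell versions of $\sigma$, $a$ and $v$. After applying $\hat W\hat{\cal L}$, states are functions of $(k_j,X_j,a_j)$, with $\hat\sigma_j=-i\hbar\partial_{X_j}$ and $\hat p_j=-i\hbar\partial_{a_j}$.

\subsection{The diffeomorphism constraint}

By Eq.~\eqref{eq:CG}, it remains to impose $G_x$. Let
\begin{equation}
x_j=\sum_{i\leq j}X_i,\quad L=x_N,\quad s_j=\frac{x_j}{L},\quad\mu_j=\frac{X_j}{L},
\end{equation}
with $x_0=0$. The constraint should move the boundary $x_j$ between two cells and keep the function $a(x)$ fixed. For $f=0$ this is done, for any $N$, by
\begin{equation}\label{eq:Cvac}
\hat C_j=\hat\sigma_j-\hat\sigma_{j+1}.
\end{equation}
For $f>0$ we have to say what it means to keep $a(x)$ fixed when only $N$ values $a_j$ are available.

Let $N=2n+1$ and denote cell averages by $\langle F\rangle_j=\mu_j^{-1}\int_{s_{j-1}}^{s_j}F\,\rd s$. Consider the $N\times N$ matrix
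\begin{equation}
B_{jI}=\sqrt{|\mu_j|}\,\langle\ee_I\rangle_j ,\qquad m(I)\leq n .
\end{equation}
It is invertible whenever $s_0,\dots,s_{N-1}$ are distinct modulo one. Indeed, suppose that all the cell averages of a trigonometric polynomial of degree at most $n$ vanish. Then its mean vanishes, so its primitive is again such a polynomial. The primitive takes the same value at $2n+1$ points, and hence is constant.

Group the columns of $B$ by frequency, in blocks of sizes $1,2,\dots,2$. Block Gram-Schmidt orthogonalization gives a unique factorization
\begin{equation}
B=OT,
\end{equation}
where $O$ is orthogonal and $T$ is block upper triangular with symmetric positive diagonal blocks. Both factors depend smoothly on $B$. We define the modes of the graph by
\begin{equation}\label{eq:q}
q_I=\sum_jO_{jI}\sqrt{|\mu_j|}\,a_j .
\end{equation}
The change of variables $(X_j,a_j)\mapsto(x_1,\dots,x_{N-1},L,q_I)$ is a diffeomorphism between open sets of full measure. Including the factor $\prod_j|\mu_j|^{-f/4}$, it defines a unitary operator $\hat Q$. In the new variables we set
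\begin{subequations}\label{eq:Cj}\begin{align}
\hat C_j&=-i\hbar\,\partial/\partial x_j,\qquad j=1,\dots,N-1,\\
\hat C_N&=\frac{2\pi}{L}\hat J-\sum_{j<N}\hat C_j ,
\end{align}\end{subequations}
where $\hat J$ is Eq.~\eqref{eq:J} with $\hat\varpi_I=-i\hbar\partial_{q_I}$ and $m\leq n$. It generates rotations of the modes and has spectrum in $\hbar\mathbb Z$.

The last boundary is not special. Relabel the cells so that the origin lies at $x_1$. Then $B$ changes by a cyclic permutation of its rows and by right multiplication with a block diagonal rotation $R$. Since $R^{\rm T}TR$ has the same block structure as $T$, uniqueness of the factorization gives
\begin{equation}\label{eq:cyc}
q\mapsto R^{\rm T}q,\qquad x_j\mapsto x_{j+1}-x_1,\qquad L\mapsto L.
\end{equation}
Here $R^{\rm T}q$ are the coefficients of $\sum q_I\ee_I(s+s_1)$. By the chain rule, this relabeling permutes the operators \eqref{eq:Cj} cyclically.

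These operators discretize the right constraint. Take any partition with $\mu_j>0$ and small mesh $h=\max_j\mu_j$. Let $a_j$, $v_j$ and $\sigma_j$ be the cell averages of a fixed trigonometric polynomial $a$ and of smooth functions $v$ and $\sigma$. We show in Appendix~\ref{app:cont} that the symbol of $\hat C_j$ is then
\begin{equation}\label{eq:cons}
C_j=\int_{\bar s_j}^{\bar s_{j+1}}(-\sigma_s+va_s)\,\rd s+O(\mu_j^2+\mu_{j+1}^2),
\end{equation}
where $\bar s_j$ is the midpoint of cell $j$. The integral is that of $G_x$ between two consecutive midpoints. The error is uniform in $N$ and in the partition.

\section{Physical Hilbert space, dynamical sector}
\label{sec:phys}

\subsection{Solutions to the constraints}

The unitary map $\hat Q\hat W\hat{\cal L}$ identifies $\Hil_{\rm kin}$ with
\begin{equation}\label{eq:fact}
\ell^2(\mathbb Z^\star)^{\otimes N}\otimes L^2(\re^{N-1})\otimes L^2(\re,\rd L)\otimes L^2(\re^{fN}).
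\end{equation}
The $\hat U_j$ act as shifts on the first factor, the $\hat C_j$ with $j<N$ generate translations on the second, and $\hat J$ generates rotations on the last. Together they give a unitary representation of the Abelian group $\mathbb Z^N\times\re^{N-1}\times U(1)$. In particular, all the constraints commute strongly and there is no anomaly.

The labels $k_j$ and $x_j$ are unrestricted here, so the quantum theory also contains slices that fail to be spacelike. They make the gauge flows complete. They do not add physical degrees of freedom, since they lie on the same gauge orbits as the spacelike slices.

We can now average over the group \cite{almmt}. Let $\psi$ have finite support in $\vec k$ and be a Schwartz function of the other variables, and let $\hat\Pi_0$ project on $\hat J=0$. Define
\begin{equation}\label{eq:eta}
(\eta\psi)(L,q)=\sum_{\vec k}\int\rd^{N-1}x\,(\hat\Pi_0\psi)(\vec k,\vec x,L,q).
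\end{equation}
The shifts and translations act freely and transitively on $(\vec k,\vec x)$. The Haar integral of a matrix element between $\psi$ and $\psi'$ therefore equals the $L^2$ product of $\eta\psi$ and $\eta\psi'$. The range of $\eta$ is dense in the rotation invariant functions, so
\begin{equation}\label{eq:Hphy}
\Hil_{\rm phy}=L^2(\re,\rd L)\otimes L^2(\re^{fN},\rd q)^{\hat J=0}.
\end{equation}
The relabeling \eqref{eq:cyc} leaves $\eta\psi$ unchanged, because it preserves $\rd^{N-1}x$ and only rotates $q$. No further averaging over the symmetries of the oriented graph is needed.

\subsection{Quantum observables}

The operators $\hat L$ and $\hat\sigma_0=-i\hbar\partial_L$, and the rotation invariant functions of $\hat q_I$ and $\hat\varpi_I$, commute with the group action and act on $\Hil_{\rm phy}$. This is the Schr\"odinger quantization of Eqs.~\eqref{eq:red} and \eqref{eq:J} for the modes $m\leq n$. The two signs of $L$ describe the two time orientations. The area labels have disappeared from the physical states, and with them the extra degrees of freedom of Ref.~\cite{mop}.

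For the vacuum LRS model, $\Hil_{\rm phy}=L^2(\re,\rd L)$ on every graph. This is the single degree of freedom of the LRS Kasner solutions.

For $f>0$ the graph only determines the cutoff. Multiplying a state by a rotation invariant Gaussian ground state for each new mode embeds the space with cutoff $n$ isometrically in that with a larger cutoff. The embedding intertwines $\hat L$ and the observables of the old modes. The inductive limit is the $\hat J=0$ subspace of the space of Fock-valued square integrable functions of $L$. The choice of the Gaussians, that is, of the Fock representation, is not fixed by our construction.

\subsection{Semiclassical sector}

Fix a solution \eqref{eq:GR} whose data $a$ and $v$ are trigonometric polynomials of degree at most $r$, and a graph with $n\geq r$. Let $\Psi_\hbar(L,q)$ be the standard coherent state, of width $\sqrt\hbar$, centered at the values $(L,\sigma_0,q,\varpi)$ of this solution. Its projection $\hat\Pi_0\Psi_\hbar$ is a physical state. It is nonzero because $\Psi_\hbar$ overlaps with the rotation invariant Gaussian.

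To read off its geometry on a slice, choose any areas $\tau_j$ and any partition of small mesh $h$. In the representation \eqref{eq:fact}, take
\begin{equation}
\psi_\hbar=|\vec k\rangle\otimes\rho_\hbar\otimes\Psi_\hbar,
\end{equation}
where $\rho_\hbar$ is a coherent state centered at the chosen $x_j$ and at $C_j=0$. By Eq.~\eqref{eq:eta}, all these states average to nonzero multiples of the same physical state $\hat\Pi_0\Psi_\hbar$.

Now let $\hbar\to0$ at fixed $\ell$ and $\tau_j$. We prove in Appendix~\ref{app:cont} that the probability distributions of the cell operators in $\psi_\hbar$ concentrate at the values $X_j=L\mu_j$ and
\begin{subequations}\label{eq:semi}\begin{align}
p_j&=X_j\,[v+O(h^2)],\\
\phi_j&=a+v\ln\tau_j+O(h^2),\\
V_j&=X_j\,\tau_j^{3/4+v^2/2}e^{\sigma}\Big(1+\frac{\ell^2\xi^2}{4}\Big)[1+O(h)].\label{eq:semiV}
\end{align}\end{subequations}
The functions $a$, $v$, $\sigma$ are those of the given solution at the midpoint of the cell, and
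\begin{equation}\label{eq:xi}
\xi=\tau^{-3/4-v^2/2}e^{-\sigma}
\end{equation}
is the expansion rate of the orbit area in the velocity dominated solution. The errors are uniform when the areas range over a compact subset of $(0,\infty)$.

For $\ell\xi\ll1$ and $h\to0$, these are the values of $\tilde p$, $\tilde\phi$ and $\tilde V$ in GR. In particular, the data at different vertices obey the momentum constraint $\sigma_x=va_x$, which is the relation between vertices that a GR limit requires.

We can translate the result back to the original variables. The inverse of Eq.~\eqref{eq:tilde} restores the field $\Phi$, gradients included, and gives $V=\tilde Ve^{\Delta}w/X$. The metric component along the slice is $V^2/\tau^2$. In the limit $h\to0$, the metrics of \emph{all} spacelike slices are thus induced by the single spacetime metric
\begin{equation}\label{eq:eff}\begin{split}
\rd s^2={}&\Big(1+\frac{\ell^2\xi^2}{4}\Big)^2\frac{e^{2\Gamma}}{\sqrt\tau}(-\rd\tau^2+\rd x^2)\\
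&+\tau(e^{\chi}\rd y_1^2+e^{-\chi}\rd y_2^2),
\end{split}\end{equation}
with the same $\Gamma$ and $\chi$ as in Eq.~\eqref{eq:GR}. The semiclassical geometry is therefore independent of the slicing. At late times it differs from the solution of Einstein's equations by a factor $1+O(\tau^{-3/2})$, uniformly in $x$.

\subsection{Fate of the singularity}

The spectra of $\hat\tau_j$ and $\hat V_j$ are bounded away from zero, and the evolution \eqref{eq:U} is unitary for all $k_j$. Since $\hat W$ depends only on $|k_j|$, each solution continues through the smallest area to a mirror copy of itself with the opposite orientation.

There is also a bound that does not rely on the discreteness of the spectra. By Eq.~\eqref{eq:X}, the expansion operator $\hat V^{-1/2}\hat X\hat V^{-1/2}$ equals $\widehat{\sin b}/\ell$ restricted to $\nu\geq1$. Its norm is at most $1/\ell$, so in every state
\begin{equation}
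\langle\hat V_j\rangle\geq\ell\,|\langle\hat X_j\rangle| .
\end{equation}
The right-hand side is conserved by the evolution. Semiclassical states attain this bound: by Eq.~\eqref{eq:semiV}, $V_j=X_j(\xi^{-1}+\ell^2\xi/4)$ bounces at $\xi=2/\ell$. The area at the bounce depends on $x$ through $v$ and $\sigma$.

The metric \eqref{eq:eff} is smooth for $\tau>0$. We show in Appendix~\ref{app:geo} that, for any smooth data, its curvature in the natural orthonormal frame is $O(\tau^{3/2})$ as $\tau\to0$, and that every causal geodesic is complete to the past. The big bang is thus absent from the semiclassical geometry, however large the inhomogeneities are.

\section{Conclusions}
\label{sec:conc}

We have completed the Dirac quantization of the LRS and polarized Gowdy models on spin networks, with improved dynamics and with both local constraints represented by operators. In the vacuum LRS case the construction repairs the two defects noted in Ref.~\cite{mop}: the Abelianization is regular, and the physical Hilbert space has the single degree of freedom of GR. The same construction includes gravitational waves and scalar fields. It has the correct degrees of freedom mode by mode, a semiclassical limit that agrees with GR at late times, and no big bang.

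There is no conflict with the obstructions of Ref.~\cite{bb}, which concern local modifications of the constraints in the original variables. Our holonomies are built from variables that are nonlocal functions of the original ones, although the two sets agree near the singularity. For $f>0$ the operators $\hat C_j$ are also nonlocal, through terms of higher order in the mesh.

The result has some limitations. The propagating fields, including the polarization mode, are not polymerized. The classical limit is proved for solutions with finitely many modes, taking $\hbar\to0$ first and then refining the graph. The maximal curvature near the bounce depends on the solution; only the expansion of the Killing orbits in the new variables has a universal bound. Between the bounce of the volume and the reversal of the orientation, the geometry does not solve Einstein's equations, even though its curvature decays. Finally, the explicit transformation uses the linearity of Eq.~\eqref{eq:wave}, so the unpolarized model is not covered.

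Since the physical states are expressed in the same kind of mode variables as those of the hybrid approach \cite{hybrid}, that approach can now be compared with a quantization in which no gauge is fixed.

\appendix

\section{Generating functional}
\label{app:gen}

Use $(t,\theta)$ as coordinates on the half cylinder, so that $\Phi_x=\Phi_\theta/X$ and the wave equation reads $(tX\Phi_t)_t=(t\Phi_\theta/X)_\theta$. Consider the subtracted action between the singularity and $\Sigma$,
\begin{equation}
S=\oint\rd\theta\int_0^{\tau(\theta)}\!\rd t\,\Big[\frac t2\Big(X\Phi_t^2-\frac{\Phi_\theta^2}{X}\Big)-\frac{Xv^2}{2t}\Big].
\end{equation}
It converges by Eq.~\eqref{eq:asym}. We vary it along a smooth curve in ${\cal P}$, with $\delta\Phi$, $\delta a$ and $\delta v$ taken at fixed $t$ and $\theta$. There are three contributions.

The explicit dependence on $X$ gives $\oint\Delta\,\delta X$, by Eq.~\eqref{eq:Delta}. The upper limit gives
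\begin{equation}
\oint\delta\tau\Big[\frac{\tau X}{2}(\Phi_t^2-\Phi_x^2)-\frac{Xv^2}{2\tau}\Big].
\end{equation}
By the wave equation, the variation of $\Phi$ and $v$ has the integrand
\begin{equation}
\partial_t(tX\Phi_t\delta\Phi)-\partial_\theta(t\Phi_x\delta\Phi)-Xv\,\delta v/t .
\end{equation}
Integrate it over $\epsilon<t<\tau(\theta)$. The boundary $\Sigma$ gives $p\,\delta\Phi$. The boundary $t=\epsilon$ gives $-Xv(\delta a+\delta v\ln\epsilon)+o(1)$, and the last term gives $-Xv\,\delta v\ln(\tau/\epsilon)$. The logarithms of $\epsilon$ cancel, leaving
\begin{equation}\begin{split}
&\oint\big[p\,\delta\Phi-\tilde p(\delta a+\delta v\ln\tau)\big]\\
&\quad=\oint\Big[p\,\delta\phi-\tilde p\,\delta\tilde\phi+\Big(\frac{Xv^2}{\tau}-p\Phi_t\Big)\delta\tau\Big].
\end{split}\end{equation}
The total coefficient of $\delta\tau$ is
\begin{equation}
\frac{Xv^2}{2\tau}-\frac\tau2\big[X(\Phi_t^2+\Phi_x^2)+2\tau'\Phi_t\Phi_x\big]=P-\tilde P,
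\end{equation}
where we used Eqs.~\eqref{eq:wave}, \eqref{eq:tilde} and \eqref{eq:GtPhi}. Hence
\begin{equation}
\delta S=\oint\big[(P-\tilde P)\delta\tau+(\Gamma-\tilde\Gamma)\delta X+p\,\delta\phi-\tilde p\,\delta\tilde\phi\big],
\end{equation}
and the map \eqref{eq:tilde} is canonical.

\section{Spectral properties of the vertex operators}
\label{app:spec}

Let $\mathsf L_n$ be the Laguerre polynomials of order one. The functions
\begin{equation}
F_\nu(u)=2(-1)^{\nu-1}\sqrt{u/\nu}\;e^{-u}\,\mathsf L_{\nu-1}(2u),\quad\nu\geq1,
\end{equation}
are an orthonormal basis of $L^2(\re^+,\rd u)$. We use the standard identities
\begin{subequations}\begin{align}
t\mathsf L_n&=(n+1)(2\mathsf L_n-\mathsf L_{n+1}-\mathsf L_{n-1}),\\
t\partial_t\mathsf L_n&=n\mathsf L_n-(n+1)\mathsf L_{n-1},\\
0&=t\partial_t^2\mathsf L_n+(2-t)\partial_t\mathsf L_n+n\mathsf L_n .
\end{align}\end{subequations}
Let $D=i(u\partial_u+\frac12)$, so that $Du^{-1}D=-\partial_uu\partial_u+1/(4u)$. The identities give
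\begin{subequations}\label{eq:lag}\begin{align}
uF_\nu&=\nu F_\nu+\tfrac12(c_\nu F_{\nu+1}+c_{\nu-1}F_{\nu-1}),\\
DF_\nu&=\tfrac1{2i}(c_\nu F_{\nu+1}-c_{\nu-1}F_{\nu-1}),\\
\nu F_\nu&=\tfrac12(u+Du^{-1}D)F_\nu .\label{eq:lagc}
\end{align}\end{subequations}
Under $|\nu\rangle\mapsto F_\nu$ we therefore have $\hat V^0=\hbar\ell u/2$ and $\hat X=\hbar D$, and Eq.~\eqref{eq:lagc} is Eq.~\eqref{eq:V}.

Since $\sum_\nu c_\nu^{-1}$ diverges, Carleman's criterion shows that the Jacobi matrices $\hat X$ and $\hat V^0$ are essentially self-adjoint on finite sequences. Their closures are thus the dilation generator and the multiplication operator. In the variable $z=\ln(\hbar\ell u/2)$, with wave function $\sqrt u\,F$, we have $\hat X=i\hbar\partial_z$. A Fourier transform then defines $\hat{\cal L}$ and gives Eq.~\eqref{eq:z}. Integrating by parts against the $F_\nu$ shows that smooth functions of compact support in $z$ lie in the domain of $\hat V$, and that Eq.~\eqref{eq:V} holds on them.

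\section{Continuum and semiclassical limits}
\label{app:cont}

\subsection{The diffeomorphism constraint}

We assume $\mu_j>0$. By cyclic symmetry it suffices to treat $j<N$. The symbol of $\hat C_j$ is
\begin{equation}\label{eq:Csym}
C_j=\sigma_j-\sigma_{j+1}+\sum_i\mu_iv_i\,\frac{\partial a_i}{\partial s_j}\Big|_{q}.
\end{equation}

Let $a=\sum c_I\ee_I$ have degree at most $r$, and let $T_r$ be the corresponding leading block of $T$. If $a_i=\langle a\rangle_i$, then $\sqrt{\mu_i}\,a_i=(OTc)_i$, so $q=T_rc$ and the higher modes vanish. When $s_j$ moves at fixed $q$, the $a_i$ remain the cell averages of a trigonometric polynomial, with coefficients $c=T_r^{-1}q$.

The matrix $\mathsf M=T_r^{\rm T}T_r$ is the leading block of $B^{\rm T}B$. Explicitly,
\begin{equation}
\mathsf M_{IK}=\delta_{IK}-\sum_i\int_{s_{i-1}}^{s_i}\!(\ee_I-\langle\ee_I\rangle_i)(\ee_K-\langle\ee_K\rangle_i)\,\rd s ,
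\end{equation}
so $\mathsf M=1+O(h^2)$. In $\partial\mathsf M/\partial s_j$ the derivatives of the averages multiply functions of zero mean and drop out. Only the values of the integrands of cells $j$ and $j+1$ at $s_j$ remain, and they are $O(\mu_j^2+\mu_{j+1}^2)$. The matrix $T_r$ has fixed size and is a smooth function of $\mathsf M$ near the identity. Therefore
\begin{equation}\label{eq:Tr}
T_r=1+O(h^2),\qquad\partial c/\partial s_j=O(\mu_j^2+\mu_{j+1}^2).
\end{equation}
Since $\sum_i\mu_i|v_i|$ is bounded, the change of $c$ contributes $O(\mu_j^2+\mu_{j+1}^2)$ to Eq.~\eqref{eq:Csym}.

At fixed $c$ only $a_j$ and $a_{j+1}$ change. They contribute
\begin{equation}
v_j[a(s_j)-a_j]+v_{j+1}[a_{j+1}-a(s_j)],
\end{equation}
which equals $v(s_j)(a_{j+1}-a_j)$ up to an error of the same order. Cell averages differ from midpoint values by $O(\mu_j^2)$, and Eq.~\eqref{eq:cons} follows.

\subsection{Wave packets}

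We first find the point of the graph phase space that has given values of $(L,\sigma_0,q,\varpi)$, of degree at most $r$, and satisfies $C_j=0$. From Eq.~\eqref{eq:q}, $\sqrt{\mu_j}\,a_j=(Oq)_j$ and $p_j=\sqrt{\mu_j}\,(O\varpi)_j$. Since $O=BT^{-1}$, the numbers $a_j$ and $Lv_j$ are the cell averages of the polynomials with coefficients $T_r^{-1}q$ and $T_r^{-1}\varpi$. By Eq.~\eqref{eq:Tr},
\begin{equation}
a_j=a(\bar s_j)+O(h^2),\qquad v_j=v(\bar s_j)+O(h^2).
\end{equation}
The estimate above for the last term in Eq.~\eqref{eq:Csym}, together with $C_j=0$ and $\sigma_s=va_s$, then gives
\begin{equation}
\sigma_{j+1}-\sigma_j=\sigma(\bar s_{j+1})-\sigma(\bar s_j)+O\big(h(\mu_j+\mu_{j+1})\big).
\end{equation}
Summing over $j$, we find that $\sigma_j-\sigma(\bar s_j)$ is constant up to $O(h)$. To fix the constant, note that rescaling all the $X_j$ at fixed $q$ leaves the $a_j$ unchanged. Hence $\sum_j\mu_j\sigma_j=\sigma_0+\sum_{j<N}s_jC_j=\sigma_0$, and $\sigma_j=\sigma(\bar s_j)+O(h)$.

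We now pass to the quantum states, using a standard argument \cite{hag}. A family of unit vectors in $L^2(\re^d)$ is called a packet centered at $(y_0,\zeta_0)$ if, up to a phase and an error $o(1)$ in norm, it equals
\begin{equation}
\hbar^{-d/4}\rho\big((y-y_0)/\sqrt\hbar\big)\,e^{i\zeta_0\cdot(y-y_0)/\hbar}
\end{equation}
for a fixed $\rho\in L^2$. Three kinds of unitary maps preserve packets and move their centers by the corresponding canonical transformations. The first is the Fourier transform in some of the variables, for which this is exact. The others are multiplication by $e^{iF/\hbar}$ and changes of variables, provided they are smooth near $y_0$. For these, density allows us to take $\rho$ smooth with compact support. A Taylor expansion of the phase to second order then leaves an error $O(\sqrt\hbar)$.

The operators $\hat Q$ and $\hat W$ are compositions of such maps, and they are smooth near our point because all the $X_j$ are positive. Thus $\psi_\hbar$ is a packet in the variables $(z_j,\phi_j)$, with center given by Eq.~\eqref{eq:symb}. For a smooth profile of compact support, Eq.~\eqref{eq:V} with $\hat X=i\hbar\partial_z$ shows that $\hat V_j$ acts on the packet as multiplication by $V_j^0+\ell^2X_j^2/(4V_j^0)$, up to $O(\sqrt\hbar)$ in norm. The analogous statement holds for $\hat X_j$, $\hat\phi_j$ and $\hat p_j$. The spectral measures therefore converge weakly to point masses, and by density this is true for any profile. Since $X_j/V_j^0=\xi\,[1+O(h)]$, we obtain Eq.~\eqref{eq:semi}.

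\section{Curvature and geodesics}
\label{app:geo}

Write the first term of Eq.~\eqref{eq:eff} as $e^{2\Lambda}(-\rd\tau^2+\rd x^2)$. Then
\begin{equation}
e^{\Lambda}=\frac{\ell^2}{4}\,\tau^{-7/4-v^2/2}e^{\Delta-\sigma}\Big(1+\frac{4}{\ell^2\xi^2}\Big).
\end{equation}
As $\tau\to0$ we have $\xi^{-2}=O(\tau^{3/2})$ and $\Delta=O(\tau^2\ln^2\tau)$. By Eq.~\eqref{eq:asym}, the first derivatives of $\Lambda$, $\ln\tau$ and $\chi$ are $O(\tau^{-1})$ and their second derivatives are $O(\tau^{-2})$. In the diagonal orthonormal frame, each component of the Riemann tensor is $e^{-2\Lambda}$ times a linear combination of these second derivatives and of products of two first derivatives. Since $e^{-2\Lambda}=O(\tau^{7/2})$, the curvature is $O(\tau^{3/2})$.

Consider a causal geodesic with affine parameter $\varsigma$, conserved transverse momenta $n_1,n_2$ and momentum $n_x$ along $x$. Set $n_0=1$ if it is timelike and $n_0=0$ if it is null, and define
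\begin{equation}
M^2=e^{2\Lambda}\Big(n_0+\frac{n_1^2e^{-\chi}+n_2^2e^{\chi}}{\tau}\Big),\quad\varepsilon=\sqrt{n_x^2+M^2}.
\end{equation}
The function $\varepsilon$ is the Hamiltonian for the motion in the time $\tau$, and $\rd\varsigma/\rd\tau=e^{2\Lambda}/\varepsilon$. Each term of $M^2$ has logarithmic $\tau$ derivative $O(1/\tau)$. Using $M\leq\varepsilon$, we get
\begin{equation}\label{eq:deps}
\Big|\frac{\rd\varepsilon}{\rd\tau}\Big|=\frac{|\partial_\tau M^2|}{2\varepsilon}\leq{\rm const}\cdot\frac M\tau .
\end{equation}
In particular $\varepsilon$ stays finite for $\tau>0$, so the geodesic extends to arbitrarily small $\tau$.

Causality gives $|\rd x/\rd\tau|\leq1$. Hence $x$ has a limit as $\tau\to0$, and $v=v_*+O(\tau)$ along the geodesic. Let $c=\sqrt2\,|v_*|$ and $\alpha=(7+c^2)/4$. Then $e^\Lambda$ is bounded above and below by multiples of $\tau^{-\alpha}$, and $e^{\pm\chi}=O(\tau^{-c})$. It follows that $M=O(\tau^{-\alpha-(1+c)/2})$, and by Eq.~\eqref{eq:deps} the same bound holds for $\varepsilon$. Therefore
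\begin{equation}
\frac{\rd\varsigma}{\rd\tau}\geq{\rm const}\cdot\tau^{-\alpha+(1+c)/2}={\rm const}\cdot\tau^{-1-(c-1)^2/4},
\end{equation}
with a positive constant. The right-hand side is not integrable at $\tau=0$, so the geodesic is complete to the past.

\end{document}
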